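\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Attachments and sequentially Cohen-Macaulay graphs]
{Attachments, splits and sequentially Cohen-Macaulay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francisco and H\`a proved that adding whiskers at a set $S$ of vertices of a graph $G$ produces a sequentially Cohen-Macaulay graph when $G\sm S$ is chordal or a five-cycle. We prove a necessary and sufficient condition in which $G$ is arbitrary, the whiskers are replaced by arbitrary rooted graphs, and the vertices of $S$ are replaced by disjoint cliques. It follows from a complete criterion for the split composition of two simplicial complexes to be sequentially Cohen-Macaulay. As a consequence, a graph is sequentially Cohen-Macaulay as soon as its $2$-connected links are. We also show that there is no criterion of this kind for general clique sums, and that almost every graph on $n$ vertices needs $n-(4+o(1))\log_2 n$ whiskers.
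\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Fix a field $k$. The \textbf{edge ideal} $\I(G)$ of a finite simple graph $G=(V_G,E_G)$ is the ideal of $R=k[V_G]$ generated by the products of adjacent vertices. This paper concerns the behavior of the following property, due to Stanley \cite{St}, when graphs are attached to one another.

\begin{definition}
The graph $G$ is \textbf{sequentially Cohen-Macaulay} (SCM) if $R/\I(G)$ has a finite increasing filtration by graded submodules whose successive quotients are Cohen-Macaulay of strictly increasing dimensions. The same definition, applied to the Stanley-Reisner ring, is used for simplicial complexes.
\end{definition}

For $S\subseteq V_G$, let $G\cup W(S)$ be $G$ with a pendant edge, or \textbf{whisker}, added at each vertex of $S$. Villarreal \cite{V} showed that $G\cup W(V_G)$ is Cohen-Macaulay. The main theorem of Francisco and H\`a \cite[Theorem 3.3]{FH} states that $G\cup W(S)$ is SCM if $G\sm S$ is chordal or a five-cycle.

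Later extensions of that theorem rest on vertex decomposability, which was brought to the subject by Dochtermann and Engstr\"om \cite{DE} and by Woodroofe \cite{W}. Woodroofe, and Cook and Nagel \cite{CN}, allowed a new vertex to be joined to a clique. Biermann, Francisco, H\`a and Van Tuyl determined when $G\cup W(S)$ is vertex decomposable. They obtained the corresponding SCM criterion for bipartite $G$ and raised the question whether it holds for all graphs \cite[Theorems 4.6 and 4.11, Remark 4.12]{BFHVT}. Mousivand, Seyed Fakhari and Yassemi \cite{MSY} attached a rooted graph at every vertex of $G$. They settled the SCM question when the attached graphs are cycles, or chordal graphs rooted at a neighbor of a simplicial vertex. Further results on such rooted products appear in \cite{HY,K,MT}, and the SCM cactus graphs are classified in \cite{MKY}.

We remove the hypotheses both on $G$ and on the attached graphs. A \textbf{rooted graph} $(H,r)$ is a graph with a chosen non-isolated vertex. A set $F$ \textbf{dominates} a set $U$ if every vertex of $U$ has a neighbor in $F$. The root $r$ is \textbf{shedding} if no independent set of $H\sm N[r]$ dominates $N(r)$.

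\begin{definition}\label{d.attach}
Let $K_1,\dots,K_s$ be disjoint nonempty cliques of $G$ with union $S$, and let $(H_1,r_1),\dots,(H_s,r_s)$ be rooted graphs. The graph $G\cup\HH$ is formed from the disjoint union of $G$ and the graphs $H_j\sm r_j$ by joining every vertex of $K_j$ to every neighbor of $r_j$, for each $j$. We say that
\begin{itemize}
\item $K_j$ is \textbf{dominated} if some independent set of $G\sm K_j$ dominates it;
\item $K_j$ is \textbf{exposed} if, for some $v\in K_j$, some independent set of $G\sm N_G[v]$ dominates $N_G(v)\sm S$.
\end{itemize}
Let $X_0$ be the set of indices $j$ such that $r_j$ is shedding and $H_j\sm r_j$ is SCM. For $X\subseteq\{1,\dots,s\}$, put $K_X=\bigcup_{j\in X}K_j$.
\end{definition}

If each $K_j$ is a vertex and each $H_j$ is an edge, then $G\cup\HH=G\cup W(S)$. The main theorem is the following.

\medskip
\noindent{\bf Theorem~\ref{t.main}.} The graph $G\cup\HH$ is SCM if and only if both of the following hold.
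\begin{enumerate}
\item[(i)] For every $j$: $H_j\sm N[r_j]$ is SCM; $H_j\sm r_j$ is SCM if $K_j$ is dominated; and $H_j$ is SCM if $K_j$ is exposed.
\item[(ii)] $G\sm(K_X\cup N_G[A])$ is SCM for every $X\supseteq X_0$ and every independent set $A\subseteq K_X$.
\end{enumerate}
\medskip

For whiskers this answers the question from \cite{BFHVT}. That case needs only a short adaptation of the argument given there. The substance of the theorem lies in the attachments with $j\notin X_0$, where induction on shedding vertices is not available. The theorem also classifies the SCM rooted products (Corollary~\ref{c.many}). It further implies that $G$ is SCM if and only if all $2$-connected graphs of the form $G\sm N[F]$, with $F$ independent, are SCM (Corollary~\ref{c.blocks}).

An attachment is a special case of the \textbf{split composition} of two rooted graphs \cite{C}, in which both roots are deleted and their neighborhoods are joined completely. Our second result treats this operation in full, and for arbitrary simplicial complexes. Below, $D_i$ and $L_i$ are the deletion and the link of the root $r_i$ of $\Delta_i$. The words \emph{thin} and \emph{neutral} refer to conditions on sizes of faces (Definition~\ref{d.root}).

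\medskip
\noindent{\bf Theorem~\ref{t.split}.} The split composition of $(\Delta_1,r_1)$ and $(\Delta_2,r_2)$ is SCM if and only if $L_1$ and $L_2$ are SCM, at least one root is thin, and, after possibly exchanging the indices:
\begin{enumerate}
\item[(a)] $\Delta_1$ and $D_1$ are SCM;
\item[(b)] $\Delta_2$ is SCM or $r_1$ is neutral;
\item[(c)] $D_2$ is SCM or $r_1$ is shedding.
\end{enumerate}
\medskip

The proof compares the dimension filtrations of the complexes involved by means of Mayer-Vietoris sequences. A comparison of this kind was used for binomial edge ideals in \cite{LRR}. The key point here is that thinness of one root is necessary, and that it makes the filtrations nearly compatible.

The last section gives limits on what attachments can achieve. Francisco and H\`a showed that any $n-3$ whiskers suffice for a graph on $n$ vertices. We show in Theorem~\ref{t.count} that well-placed whiskers save only $\Theta(\log n)$ in the worst case, and that for almost all graphs the optimal number is $n-(4+o(1))\log_2n$. Example~\ref{e.surface} shows that our criteria have no counterpart for arbitrary gluings along a clique.

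\section{Preliminaries}\label{s.prelim}

We collect here the notation and the facts about depth on which the proofs rely.

\begin{notation}
We write $N(v)$ for the set of neighbors of $v$, and $N[F]$ for the union of $F$ and the neighborhoods of its vertices. The independent sets of $G$, including $\emptyset$, form the complex $\Ind(G)$, whose Stanley-Reisner ideal is $\I(G)$. If $F$ is independent, its link in $\Ind(G)$ is $\Ind(G\sm N[F])$. We therefore call $G\sm N[F]$ a \textbf{link} of $G$, and a \textbf{proper} link if $F\neq\emptyset$.
\end{notation}

The next statement combines \cite[Theorem 1]{W} and \cite[Proposition 4.1]{FVT}.

\begin{theorem}\label{t.woodroofe}
All induced subgraphs of $G$ are SCM if and only if every induced cycle of $G$ has length three or five.
\end{theorem}

A \textbf{relative complex} is a set difference $\Psi$ of two simplicial complexes. Its Stanley-Reisner module $k[\Psi]$ has as a basis the monomials with support in $\Psi$. We write $\dep\Psi$ for $\dep k[\Psi]$, which is $\infty$ if $\Psi$ has no faces. Otherwise $\dep\Psi\le\dim k[\Psi]=\max\{|\sigma|:\sigma\in\Psi\}$. For a join on disjoint vertex sets we have $k[\Psi_1*\Psi_2]=k[\Psi_1]\otimes_kk[\Psi_2]$, so depth is additive on joins.

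For complexes $\Gamma,\Gamma'$ and a relative complex $\Psi$ there are exact sequences
\begin{gather}
0\to k[\Psi\sm\Gamma]\to k[\Psi]\to k[\Psi\cap\Gamma]\to0,\label{e.pair}\\
0\to k[\Gamma\cup\Gamma']\to k[\Gamma]\oplus k[\Gamma']\to k[\Gamma\cap\Gamma']\to0.\label{e.mv}
\end{gather}
We use the depth lemma for $0\to M'\to M\to M''\to0$ in two forms.
\begin{enumerate}
\item[(D1)] If $\dep M''\ge m$, then $\dep M'\ge m$ if and only if $\dep M\ge m$.
\item[(D2)] If $\dep M\ge m$, then $\dep M'\ge m$ if and only if $\dep M''\ge m-1$.
\end{enumerate}

The \textbf{weight} $w_\Gamma(\sigma)$ of a face $\sigma\in\Gamma$ is the largest cardinality of a face containing it. For $m\in\mathbb Z$, let $\Gamma^{\ge m}$ be the subcomplex of faces of weight at least $m$, which may be void, and let $\Gamma^{=m}=\Gamma^{\ge m}\sm\Gamma^{\ge m+1}$. Weights add on joins, and $(\Gamma\cup\Gamma')^{\ge m}=\Gamma^{\ge m}\cup(\Gamma')^{\ge m}$. For a nonvoid complex $\Gamma$, set
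\[\delta(\Gamma)=\max_m\,(m-\dep\Gamma^{=m})\ge0.\]
The following facts are essentially known; see \cite{BWW,D,St}.

\begin{lemma}\label{l.delta}
Let $\Gamma,\Gamma_1,\Gamma_2$ be nonvoid complexes.
\begin{enumerate}
\item[(i)] $\Gamma$ is SCM if and only if $\delta(\Gamma)=0$.
\item[(ii)] $\delta(\Gamma)\le c$ if and only if $\dep\Gamma^{\ge m}\ge m-c$ for all $m$.
\item[(iii)] $\delta(\Gamma_1*\Gamma_2)=\delta(\Gamma_1)+\delta(\Gamma_2)$. Thus a join is SCM exactly when both factors are, and a graph is SCM exactly when its components are.
\item[(iv)] Every link of an SCM complex is SCM.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition III.2.10]{St}, $\Gamma$ is SCM exactly when each nonzero $k[\Gamma^{=m}]$ is Cohen-Macaulay. Such a module has dimension $m$, which gives (i). For (ii), apply (D1) to
\[0\to k[\Gamma^{=m}]\to k[\Gamma^{\ge m}]\to k[\Gamma^{\ge m+1}]\to0,\]
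using descending induction on $m$ for the forward implication.

Weights cannot increase when a face is enlarged. So there are no inclusions between faces in different terms $\Gamma_1^{=a}*\Gamma_2^{=b}$ with $a+b=m$, and
\begin{equation}\label{e.sum}
k[(\Gamma_1*\Gamma_2)^{=m}]=\bigoplus_{a+b=m}k[\Gamma_1^{=a}]\otimes_kk[\Gamma_2^{=b}].
\end{equation}
This proves (iii). Finally, a complex is SCM exactly when all its pure skeleta are Cohen-Macaulay \cite[Theorem 3.3]{D}. A pure skeleton of a link is a link in a pure skeleton, so (iv) follows.
\end{proof}

\begin{definition}\label{d.root}
A \textbf{rooted complex} $(\Delta,r)$ is a complex with a vertex $r$ that is not a cone point. Let $D$ be the deletion and $L$ the link of $r$. Then $L\subsetneq D$ and $\Delta=D\cup(r*L)$, where $r*L$ is the cone. The \textbf{gap} of $\sigma\in L$ is
\[g(\sigma)=w_D(\sigma)-w_L(\sigma)\ge0.\]
The root is \textbf{shedding} if all gaps are at least $1$, \textbf{thin} if all gaps are at most $1$, and \textbf{neutral} if all gaps are $0$. The \textbf{split composition} of two rooted complexes on disjoint vertex sets is
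\[\Delta_1\circ\Delta_2=(D_1*L_2)\cup(L_1*D_2).\]
\end{definition}

If $g(\sigma)=0$, then a largest face of $L$ containing $\sigma$ is a facet of both $L$ and $D$. Conversely, a common facet has gap $0$. Hence $r$ is shedding exactly when $L$ and $D$ share no facet, which is the usual definition. In that case
\begin{equation}\label{e.shed}
\Delta^{\ge m}=D^{\ge m}\cup(r*L^{\ge m-1})\quad\text{and}\quad L^{\ge m-1}\subseteq D^{\ge m}.
\end{equation}
For independence complexes, shedding roots and split composition agree with the notions for graphs in Section~\ref{s.intro}. Indeed, an independent set of the composed graph must avoid the neighborhood of one of the two roots.

\section{Splits and sequentially Cohen-Macaulay complexes}\label{s.split}

Throughout this section $(\Delta_1,r_1)$ and $(\Delta_2,r_2)$ are rooted complexes with gap functions $g_1,g_2$, and we write
\[\Delta=\Delta_1\circ\Delta_2,\qquad L=L_1*L_2.\]
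We begin with the conditions that can be read off from links.

\begin{lemma}\label{l.nec}
Suppose that $\Delta$ is SCM. Then $L_1$ and $L_2$ are SCM, and at least one root is thin. Moreover, for $\{i,j\}=\{1,2\}$, if $r_i$ is not shedding then $D_j$ is SCM.
\end{lemma}

\begin{proof}
Some facet of $D_i$ is not in $L_i$, and its link in $\Delta$ is $L_j$. A common facet of $D_i$ and $L_i$ has link $D_j$. By Lemma~\ref{l.delta}(iv), only thinness remains to be proved.

Suppose neither root is thin. Choose $\sigma_i\in L_i$ maximal under inclusion with $g_i(\sigma_i)\ge2$, and let $D_i',L_i'$ be the links of $\sigma_i$ in $D_i,L_i$. The link of $\sigma_1\cup\sigma_2$ in $\Delta$ is the SCM complex
\[\Gamma=(D_1'*L_2')\cup(L_1'*D_2').\]
Let $\ell_i$ be the largest cardinality of a face of $L_i'$. Then $D_i'$ has faces of cardinality at least $\ell_i+2$. None of them contains a vertex $u$ of $L_i'$, since otherwise $g_i(\sigma_i\cup\{u\})\ge2$.

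Put $m=\ell_1+\ell_2+2$. It follows that $(D_1'*L_2')^{\ge m}$ uses no vertex of $L_1'$ on the first side, and only vertices of $L_2'$ on the second. The reverse holds for $(L_1'*D_2')^{\ge m}$. These two complexes therefore have disjoint vertex sets, and each has a face of cardinality at least $m$. Their union $\Gamma^{\ge m}$ is disconnected, so it has depth $1<m$. This contradicts Lemma~\ref{l.delta}.
\end{proof}

Next we treat the case in which both deletions are SCM. The shedding case of part (i) is the analogue of a familiar fact about shellings \cite{Wa}.

\begin{lemma}\label{l.both}
Suppose that $D_1$ and $L_1$ are SCM.
\begin{enumerate}
\item[(i)] If $r_1$ is shedding or neutral, then $\Delta_1$ is SCM.
\item[(ii)] Suppose also that $D_2$ and $L_2$ are SCM and that one root is thin. Then $\Delta$ is SCM if and only if one root is neutral or both $\Delta_1$ and $\Delta_2$ are SCM.
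\end{enumerate}
\end{lemma}

\begin{proof}
Assume first the hypotheses of (ii). Let $Z_i^a=L_i^{=a}\cap D_i^{\ge a+1}$ be the relative complex of faces of $L_i^{=a}$ with positive gap. The complex $\Delta^{\ge m}$ is the union of $(D_1*L_2)^{\ge m}$ and $(L_1*D_2)^{\ge m}$, both of depth at least $m$. Their intersection $\Lambda$ consists of the faces $\sigma_1\cup\sigma_2\in L$ with
\[w_{L_1}(\sigma_1)+w_{L_2}(\sigma_2)+\min\{g_1(\sigma_1),g_2(\sigma_2)\}\ge m.\]
The minimum is at most $1$ by thinness. Hence $L^{\ge m}\subseteq\Lambda\subseteq L^{\ge m-1}$ and, as in \eqref{e.sum},
\[k[\Lambda\sm L^{\ge m}]=\bigoplus_{a+b=m-1}k[Z_1^a]\otimes_kk[Z_2^b].\]
By \eqref{e.mv} and (D2), $\dep\Delta^{\ge m}\ge m$ if and only if $\dep\Lambda\ge m-1$. Since $L$ is SCM, \eqref{e.pair} and (D1) show that this is equivalent to $\dep(\Lambda\sm L^{\ge m})\ge m-1$. Thus
\begin{equation}\label{e.Z2}
\Delta\text{ is SCM}\iff\dep Z_1^a+\dep Z_2^b\ge a+b\ \text{ for all }a,b.
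\end{equation}

Apply this when $\Delta_2$ consists of two isolated points. Then $r_2$ is thin, $Z_2^0=\{\emptyset\}$ has depth $0$, the other $Z_2^b$ are void, and $\Delta\cong\Delta_1$. So, assuming only that $D_1$ and $L_1$ are SCM,
\begin{equation}\label{e.Z1}
\Delta_1\text{ is SCM}\iff\dep Z_1^a\ge a\ \text{ for all }a.
\end{equation}
If $r_1$ is shedding then $Z_1^a=L_1^{=a}$, and if $r_1$ is neutral then $Z_1^a$ is void. This proves (i).

For (ii), the inequalities in \eqref{e.Z2} are trivial if a root is neutral. Otherwise, for each $i$ some $Z_i^a$ is nonvoid, and it has depth at most $a$. The inequalities are then equivalent to $\dep Z_i^a\ge a$ for all $i$ and $a$. Now apply \eqref{e.Z1} to both complexes.
\end{proof}

By Lemma~\ref{l.nec}, in the remaining cases we may assume that one root is shedding.

\begin{lemma}\label{l.shed}
Suppose that $L_1$ and $L_2$ are SCM, that one root is thin, and that $r_1$ is shedding.
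\begin{enumerate}
\item[(i)] If $\Delta$ is SCM, then so are $\Delta_1$ and $\Delta_2$.
\item[(ii)] If $D_1$ and $\Delta_2$ are SCM, then so is $\Delta$.
\item[(iii)] If $\Delta$ is SCM, then so is at least one of $D_1$ and $D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the two roots to one vertex $r$, and let
\[\Sigma=\Delta\cup(r*L)=(\Delta_1*L_2)\cup(L_1*\Delta_2).\]
The two joins on the right meet in $r*L$. For $\sigma=\sigma_1\cup\sigma_2\in L$, the face $\sigma\cup\{r\}$ has weight $w_L(\sigma)+1$ in both joins. The two weights of $\sigma$ itself are $w_L(\sigma)+\max\{1,g_i(\sigma_i)\}$ for $i=1,2$, and by thinness the smaller is $w_L(\sigma)+1$. Therefore
\[(\Delta_1*L_2)^{\ge m}\cap(L_1*\Delta_2)^{\ge m}=(r*L)^{\ge m},\]
which has depth at least $m$. By \eqref{e.mv}, (D1) and Lemma~\ref{l.delta},
\begin{equation}\label{e.Sigma}
\Sigma\text{ is SCM}\iff\Delta_1\text{ and }\Delta_2\text{ are SCM}.
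\end{equation}
In $\Sigma$, the vertex $r$ has deletion $\Delta$ and link $L$. It is shedding, because $w_\Delta\ge w_{D_1*L_2}\ge w_L+1$ on $L$.

(i) If $\Delta$ is SCM, then so is $\Sigma$ by Lemma~\ref{l.both}(i), and \eqref{e.Sigma} applies.

(ii) The complex $\Delta_1$ is SCM by Lemma~\ref{l.both}(i), so $\Sigma$ is SCM by \eqref{e.Sigma}. Applying \eqref{e.shed} to $\Sigma$ and to $\Delta_1*L_2$ gives
\begin{align*}
\Delta^{\ge m}\cup(\Delta_1*L_2)^{\ge m}&=\Sigma^{\ge m},\\
\Delta^{\ge m}\cap(\Delta_1*L_2)^{\ge m}&=(D_1*L_2)^{\ge m}.
\end{align*}
Both right-hand sides have depth at least $m$. By \eqref{e.mv} and (D1), so does $\Delta^{\ge m}$.

(iii) Suppose that neither deletion is SCM, and put $\Theta=D_1*D_2$. Then $\delta(\Theta)\ge2$ by Lemma~\ref{l.delta}(iii). We reach a contradiction by showing that $\delta(\Theta)\le1$.

Both roots are shedding by Lemma~\ref{l.nec}. By symmetry we may assume that $r_2$ is thin, so that $g_2$ is identically $1$. Both $\Delta_i$ are SCM by (i). Using \eqref{e.shed}, put
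\[P_i^a=D_i^{\ge a}\sm L_i^{\ge a-1}=\Delta_i^{\ge a}\sm(r_i*L_i)^{\ge a}.\]
The second description and (D1) give $\dep P_i^a\ge a$. Since $g_2=1$, we have $P_2^b=D_2^{\ge b}\sm L_2$. Another use of \eqref{e.pair} and (D1) shows that
\[Q^b=D_2^{=b}\sm L_2=P_2^b\sm P_2^{b+1}\]
has depth at least $b$.

As both roots are shedding, $\Delta^{\ge m}\subseteq\Theta^{\ge m+1}$. Let $\Psi=\Theta^{\ge m+1}\sm\Delta^{\ge m}$, and consider a face $\sigma_1\cup\sigma_2$ of $\Theta$. If $\sigma_2\in L_2$, then the weight of this face in $D_1*L_2$ is one less than its weight in $\Theta$, so it is not in $\Psi$. If $\sigma_2\in Q^b$, then the face lies in $\Theta^{\ge m+1}$ exactly when $\sigma_1\in D_1^{\ge m+1-b}$, and in $\Delta^{\ge m}$ exactly when $\sigma_1\in L_1^{\ge m-b}$. Hence
\[\Psi=\bigsqcup_bP_1^{m+1-b}*Q^b.\]
Intersecting with the complexes $D_1*D_2^{\ge b}$ and using \eqref{e.pair}, we obtain a finite filtration of $k[\Psi]$ with quotients $k[P_1^{m+1-b}*Q^b]$. Each has depth at least $m+1$, so $\dep\Psi\ge m+1$. Since $\dep\Delta^{\ge m}\ge m$, it follows that $\dep\Theta^{\ge m+1}\ge m$ for all $m$. This says that $\delta(\Theta)\le1$.
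\end{proof}

The three lemmas combine to give the criterion for splits.

\begin{theorem}\label{t.split}
The complex $\Delta_1\circ\Delta_2$ is SCM if and only if $L_1$ and $L_2$ are SCM, at least one root is thin, and, after possibly exchanging the indices:
\begin{enumerate}
\item[(a)] $\Delta_1$ and $D_1$ are SCM;
\item[(b)] $\Delta_2$ is SCM or $r_1$ is neutral;
\item[(c)] $D_2$ is SCM or $r_1$ is shedding.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the conditions. If $D_2$ is SCM, apply Lemma~\ref{l.both}(ii). Otherwise $r_1$ is shedding, hence not neutral. Then $\Delta_2$ is SCM, and Lemma~\ref{l.shed}(ii) applies.

Conversely, let $\Delta$ be SCM. By Lemma~\ref{l.nec}, the two links are SCM and one root is thin. Suppose both deletions are SCM. By Lemma~\ref{l.both}(ii), either both $\Delta_i$ are SCM or one root, say $r_1$, is neutral. In the latter case $\Delta_1$ is SCM by Lemma~\ref{l.both}(i). Either way (a)--(c) hold. Suppose instead that one deletion, say $D_2$, is not SCM. Then $r_1$ is shedding by Lemma~\ref{l.nec}, and $\Delta_1$, $\Delta_2$ and $D_1$ are SCM by Lemma~\ref{l.shed}.
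\end{proof}

\begin{example}
The path on three vertices, rooted at an end, has a neutral root. Composing it with $(G,y)$ adds a whisker at $y$. So the second alternative in (b) is what allows a whisker to repair a graph that is not SCM.

On the other hand, let $H$ be a four-cycle together with a root joined to two adjacent vertices. Then $\Ind(H)$ is a path, so $H$ is Cohen-Macaulay, and its root is both thin and shedding. Nevertheless the composition of two copies of $H$ is not SCM, because (a) fails on both sides.
\end{example}

\section{Attachments and sequentially Cohen-Macaulay graphs}\label{s.attach}

We return to Definition~\ref{d.attach}. The first step is the case in which every $H_j$ is an edge. Its proof follows that of \cite[Theorem 4.6]{BFHVT} for vertex decomposability, with Lemma~\ref{l.both}(i) as the inductive step.

\begin{lemma}\label{l.whisker}
Let $K_1,\dots,K_s$ be disjoint, possibly empty, cliques of $G$ with union $S$. Form $G'$ by adding, for each $j$, a vertex $x_j$ with neighborhood $K_j$. Then $G'$ is SCM if and only if $G\sm(S\cup N_G[A])$ is SCM for every independent set $A\subseteq S$.
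\end{lemma}

\begin{proof}
The graph $G\sm(S\cup N_G[A])$ is the link of $A\cup\{x_j:K_j\cap A=\emptyset\}$ in $G'$, which gives necessity.

For sufficiency we use induction on $|S|$. If $S=\emptyset$, then $G'$ is $G$ together with isolated vertices. Otherwise take $v\in K_j$. It is shedding in $G'$, since $x_j$ can be added to any independent set of $G'\sm N[v]$. The graph $G'\sm v$ is built from $G\sm v$ and the cliques $K_l\sm v$, and the graphs to be tested for it are those above with $v\notin A$. The graph $G'\sm N[v]$ is built from $G\sm N_G[v]$ and the cliques $K_l\sm N_G[v]$ with $l\ne j$, and the graphs to be tested are those with $v\in A$. Both are SCM by induction, so Lemma~\ref{l.both}(i) applies.
\end{proof}

\begin{theorem}\label{t.main}
In the setting of Definition~\ref{d.attach}, the graph $G\cup\HH$ is SCM if and only if both of the following hold.
\begin{enumerate}
\item[(i)] For every $j$: $H_j\sm N[r_j]$ is SCM; $H_j\sm r_j$ is SCM if $K_j$ is dominated; and $H_j$ is SCM if $K_j$ is exposed.
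\item[(ii)] $G\sm(K_X\cup N_G[A])$ is SCM for every $X$ with $X_0\subseteq X\subseteq\{1,\dots,s\}$ and every independent set $A\subseteq K_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write (i)$_j$ and (ii)$_X$ for the conditions belonging to a single $j$ or $X$. We use induction on the number of graphs $H_j$ that are not a single edge. If there are none, then (i) holds, $X_0=\{1,\dots,s\}$, and the assertion is Lemma~\ref{l.whisker}.

Otherwise fix such a $j$. Let $G^-$ be obtained from $G\cup\HH$ by deleting $H_j\sm r_j$. Let $G^+$ be $G^-$ with a new vertex $x$ joined to $K_j$. The induction hypothesis applies to both graphs, and $G\cup\HH$ is the split composition of $(G^+,x)$ and $(H_j,r_j)$. The root $x$ has deletion $D=\Ind(G^-)$ and link $L=\Ind(G^-\sm K_j)$.

\smallskip
\emph{Step 1. The root $x$ is thin. It is shedding if and only if $K_j$ is not dominated, and neutral if and only if $K_j$ is not exposed.}

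Thinness holds because an independent set meets $K_j$ at most once. The root fails to be shedding exactly when an independent set of $G^-\sm K_j$ dominates $K_j$. All neighbors of $K_j$ in $G^-$ lie in $G$, so this says that $K_j$ is dominated.

Next, $x$ fails to be neutral exactly when $F\cup\{v\}\in D$ for some facet $F$ of $L$ and some $v\in K_j$. Indeed, such an $F$ has gap $1$. Conversely, if $\sigma$ has gap $1$, then a largest face of $D$ containing $\sigma$ has this form.

Given such $F$ and $v$, every vertex of $N_G(v)\sm S$ has a neighbor in $F$ by maximality, and this neighbor lies in $G$. So $F\cap V_G$ shows that $K_j$ is exposed. Conversely, let $v\in K_j$, and let $F_0$ be an independent set of $G\sm N_G[v]$ dominating $N_G(v)\sm S$. For each $l\ne j$ with $F_0\cap K_l=\emptyset$, add to $F_0$ one neighbor of $r_l$. The resulting set is independent, avoids $N[v]$, and dominates $N_G(v)\sm K_j$. Any facet $F$ of $L$ containing it satisfies $F\cup\{v\}\in D$.

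\smallskip
\emph{Step 2. The graph $G\cup\HH$ is SCM if and only if}
\begin{equation}\label{e.step}
\text{(i)$_j$ holds, $G^+$ is SCM, and $G^-$ is SCM in case $j\notin X_0$.}
\end{equation}

Assume \eqref{e.step}. Then the links of both roots are SCM. If $G^-$ is SCM, Step 1 and (i)$_j$ show that conditions (a)--(c) of Theorem~\ref{t.split} hold with $G^+$ in the first position. If $j\in X_0$, then $H_j$ is SCM by Lemma~\ref{l.both}(i), and they hold with $H_j$ in the first position.

Conversely, let $G\cup\HH$ be SCM. By Theorem~\ref{t.split}, both $H_j\sm N[r_j]$ and $G^-\sm K_j$ are SCM. If (a)--(c) hold with $G^+$ first, then \eqref{e.step} follows from Step 1. Suppose they hold with $H_j$ first. Then $H_j$ and $H_j\sm r_j$ are SCM, so (i)$_j$ holds. If $r_j$ is shedding, then $j\in X_0$, and $G^+$ is SCM by (b). If it is not, then $G^-$ is SCM by (c), and so are its links $G^-\sm N[v]$ for $v\in K_j$. Lemma~\ref{l.whisker}, applied to $G^-$ and the single clique $K_j$, now shows that $G^+$ is SCM.

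\smallskip
\emph{Step 3.} By induction, $G^+$ is SCM if and only if (i)$_l$ holds for all $l\ne j$ and (ii)$_X$ holds for all $X\supseteq X_0\cup\{j\}$. Together with Step 2, this finishes the proof when $j\in X_0$.

Let $j\notin X_0$. Passing to $G^-$ replaces $S$ by $S\sm K_j$. This does not change which of the other cliques are dominated, and it creates no new exposed cliques. So, once (i)$_l$ holds for all $l\ne j$, induction shows that $G^-$ is SCM if and only if (ii)$_X$ holds for all $X\supseteq X_0$ with $j\notin X$. Thus \eqref{e.step} is again equivalent to (i) and (ii).
\end{proof}

We list some special cases. Part (i) below answers the question in \cite[Remark 4.12]{BFHVT}, part (iii) contains \cite[Theorem 3.3]{FH}, and part (iv) extends \cite[Theorem 3.6]{MSY} to arbitrary attached graphs.

\begin{corollary}\label{c.many}
In the setting of Definition~\ref{d.attach}, let $S_0$ be the union of the cliques $K_j$ for which $r_j$ is shedding.
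\begin{enumerate}
\item[(i)] $G\cup W(S)$ is SCM if and only if $G\sm(S\cup N_G[A])$ is SCM for all independent sets $A\subseteq S$.
\item[(ii)] If $G\cup\HH$ is SCM, then so is $G\cup W(S)$.
\item[(iii)] If all $H_j$ and all $H_j\sm r_j$ are SCM, and every induced cycle of $G\sm S_0$ has length three or five, then $G\cup\HH$ is SCM.
\item[(iv)] If $G$ has no isolated vertices, each $K_j$ is a vertex, and $S=V_G$, then the conditions in \textup{(iii)} are also necessary.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is a case of Lemma~\ref{l.whisker}, and (ii) follows by taking $X=\{1,\dots,s\}$ in Theorem~\ref{t.main}. In (iii) we have $K_{X_0}=S_0$, so all graphs in Theorem~\ref{t.main}(ii) are induced subgraphs of $G\sm S_0$. They are SCM by Theorem~\ref{t.woodroofe}.

In (iv) every $K_j$ is both dominated and exposed. So if $G\cup\HH$ is SCM, then all $H_j$ and $H_j\sm r_j$ are SCM and $K_{X_0}=S_0$. Taking $A=\emptyset$ shows that every induced subgraph of $G\sm S_0$ is SCM, and Theorem~\ref{t.woodroofe} applies again.
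\end{proof}

A single attachment at a single vertex describes all graphs with a cut vertex.

\begin{corollary}\label{c.cut}
Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share exactly one vertex $v$, which is isolated in neither. Then $G$ is SCM if and only if the four graphs $G_i\sm v$ and $G_i\sm N[v]$ are SCM and, for $\{i,j\}=\{1,2\}$, $G_i$ is SCM whenever $v$ is not shedding in $G_j$.
\end{corollary}

\begin{proof}
Attach $(G_2,v)$ to $G_1$ along $\{v\}$ and apply Theorem~\ref{t.main}. This clique is dominated, and it is exposed exactly when $v$ is not shedding in $G_1$.
\end{proof}

\begin{corollary}\label{c.blocks}
A graph is SCM if and only if all of its $2$-connected links are SCM.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{l.delta}(iv). If $G$ is not SCM, choose a non-SCM link $M$ of $G$ with as few vertices as possible. Every union of components of a proper link of $M$ is SCM. In particular $M$ is connected, and it has at least four vertices by Theorem~\ref{t.woodroofe}.

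Suppose $v$ is a cut vertex, and write $M=M_1\cup M_2$ as in Corollary~\ref{c.cut}. Let $\{i,j\}=\{1,2\}$. Then $M_i\sm N[v]$ is a union of components of $M\sm N[v]$. Similarly, $M_i\sm v$ is a union of components of $M\sm N[u]$, for any neighbor $u$ of $v$ in $M_j$. If $v$ is not shedding in $M_j$, then some nonempty independent set $F$ of $M_j\sm N[v]$ dominates $N_{M_j}(v)$, and $M_i$ is a union of components of $M\sm N[F]$. Corollary~\ref{c.cut} now shows that $M$ is SCM, a contradiction. Hence $M$ is $2$-connected.
\end{proof}

For gluing along an edge we obtain a sufficient condition.

\begin{theorem}\label{t.edge}
Let $G=G_1\cup G_2$, where $G_1\cap G_2$ is a complete graph on a set $K$ with $|K|\le2$. If $G_i\sm Y$ is SCM for $i=1,2$ and all $Y\subseteq K$, then $G$ is SCM.
\end{theorem}

\begin{proof}
For $|K|\le1$, use Lemma~\ref{l.delta} and Corollary~\ref{c.cut}. Let $K=\{u,v\}$. By the case just treated, $G\sm u$, $G\sm v$ and $G\sm K$ are SCM.

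Let $E$ be any of $G,G_1,G_2$. Put $D=\Ind(E\sm K)$, and let $L_u,L_v\subseteq D$ be the links of $u$ and $v$ in $\Ind(E)$. Let $T^a(E)=D^{=a}\cap L_u^{\ge a}\cap L_v^{\ge a}$. Its faces are those with weight $a$ in each of $D$, $L_u$ and $L_v$. We have $\Ind(E)=\Ind(E\sm u)\cup\Ind(E\sm v)$ and
\[\Ind(E\sm u)^{\ge m}\cap\Ind(E\sm v)^{\ge m}=D^{\ge m}\sqcup T^{m-1}(E).\]
By (D2) and (D1), $E$ is SCM if and only if $\dep T^a(E)\ge a$ for all $a$.

The complexes $D,L_u,L_v$ for $G$ are the joins of those for $G_1$ and $G_2$. On each side, weights in the links are at most weights in the deletion. Therefore
\[k[T^c(G)]=\bigoplus_{a+b=c}k[T^a(G_1)]\otimes_kk[T^b(G_2)],\]
and this module has depth at least $c$.
\end{proof}

\section{Attachments and non-sequentially Cohen-Macaulay graphs}\label{s.not}

We finish with negative results. The first concerns the least cardinality $\wh(G)$ of a set $S$ for which $G\cup W(S)$ is SCM. By Corollary~\ref{c.many}(ii), no choice of cliques and rooted graphs can succeed with a smaller set $S$.

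\begin{theorem}\label{t.count}
Every graph on $n$ vertices satisfies $\wh(G)\le n-\log_2(n+1)$. For each $\varepsilon>0$, the proportion of graphs on $\{1,\dots,n\}$ that satisfy
\[n-(4+\varepsilon)\log_2n\le\wh(G)\le n-(4-\varepsilon)\log_2n\]
tends to $1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
If $T$ is the union of a clique and an independent set, then it induces a chordal graph, so $\wh(G)\le n-|T|$. There is always such a $T$ with $|T|\ge\log_2(n+1)$. To see this, pick a vertex $v$ and apply induction to the larger of $N(v)$ and $V_G\sm N[v]$, which has at least $(n-1)/2$ vertices. Then add $v$ to the clique or to the independent set, respectively.

Now choose $G$ uniformly at random. We say that an event is \emph{likely} if its probability tends to $1$. We use two known facts.
\begin{enumerate}
\item[(F1)] For fixed $\eta>0$, it is likely that every set of at least $n/20$ vertices contains an independent set of size at least $(2-\eta)\log_2n$ \cite{B}; see also \cite[Section 10.3]{AS}.
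\item[(F2)] There are $2^{t^2/4+o(t^2)}$ labeled graphs on $t$ vertices with no induced four-cycle \cite{PS}.
\end{enumerate}
Applying (F1) to $G$ and its complement gives the upper bound.

We claim it is likely that every set $Q$ of four vertices induces a link of $G$. Put $U=V_G\sm N[Q]$. Let $\mathcal E_Q$ be the event that $U$ contains ten disjoint independent sets of size $f=\lceil\frac32\log_2n\rceil$. By Chernoff's bound it is likely that $|U|\ge n/18$ for all $Q$. By (F1) it is then likely that all the events $\mathcal E_Q$ occur.

Fix $Q$, and reveal the edges meeting $Q$ and then the edges inside $U$. If $\mathcal E_Q$ occurs, choose ten such sets. The edges between $U$ and $N[Q]\sm Q$ have not been revealed. So the ten sets fail to dominate $N[Q]\sm Q$ independently, each with probability at most $n2^{-f}\le n^{-1/2}$. All ten fail with probability at most $n^{-5}$, and there are fewer than $n^4$ sets $Q$. When one of the ten succeeds, extend it to a maximal independent subset $F$ of $U$. Then $V_G\sm N[F]=Q$, which proves the claim.

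Suppose the conclusion of the claim holds and $G\cup W(S)$ is SCM. If $Q=V_G\sm N[F]$ is disjoint from $S$, then the graph induced on $Q$ is the link of $F\sm S$ in $G\sm(S\cup N[F\cap S])$. It is SCM by Corollary~\ref{c.many}(i). Hence $G\sm S$ has no induced four-cycle. For $t=\lceil(4+\varepsilon)\log_2n\rceil$, (F2) bounds the expected number of $t$-sets containing no induced four-cycle by
\[n^t\,2^{t^2/4+o(t^2)-\binom t2}=2^{t(\log_2n-t/4+o(t))},\]
which tends to $0$. So it is likely that every such $S$ satisfies $n-|S|<t$, and this is the lower bound.
\end{proof}

The remaining examples show where the results of Section~\ref{s.attach} stop. We use the fact, immediate from Lemma~\ref{l.delta}, that a complex of dimension at most one is SCM exactly when at most one of its components contains an edge.

\begin{example}
Let $G$ consist of two four-cycles sharing an edge. Its proper links have at most three vertices, so they are SCM. But $\Ind(G)^{\ge3}$ consists of two disjoint triangles, so $G$ is not SCM. Thus in Corollary~\ref{c.blocks} one cannot also disregard the links that are disconnected by the removal of two adjacent vertices.
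\end{example}

\begin{example}
Theorem~\ref{t.edge} fails for every value $|K|\ge3$. Let $G_1$ and $G_2$ be triangular prisms sharing a triangle $K$. Then $\Ind(G_i)$ is a hexagon in which $K$ consists of alternate vertices, so $G_i\sm Y$ is SCM for all $Y\subseteq K$. The complex $\Ind(G)$ is pure, with $9$ vertices, $21$ edges and $12$ triangles. Its Euler characteristic is $0$, whereas that of a two-dimensional Cohen-Macaulay complex is at least $1$. For larger $K$, add vertices adjacent to everything. This only adds isolated points to the independence complexes.
\end{example}

\begin{example}\label{e.surface}
Let $A$, $K$ and $B$ be the sets of vertices, edges and triangles of a triangulation of the real projective plane. Define a graph $G$ on $A\cup K\cup B$ by making each of the three sets a clique, and joining each $e\in K$ to the members of $A\cup B$ that are not incident with it. Then $G$ is obtained by gluing its induced subgraphs $G_1$ on $A\cup K$ and $G_2$ on $K\cup B$ along the clique $K$.

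Each $\Ind(G_i)$ has dimension one. So whether an induced subgraph of $G_1$ or $G_2$ is SCM does not depend on $k$. On the other hand, $\Ind(G)$ is connected and two-dimensional, and $\Ind(G)^{\ge3}$ is the barycentric subdivision of the triangulation. By Lemma~\ref{l.delta} and Reisner's criterion, $G$ is SCM if and only if $\operatorname{char}k\ne2$.

Theorem~\ref{t.main} and Corollary~\ref{c.cut} involve only combinatorial conditions and the SCM property of induced subgraphs of the pieces. This example shows that no criterion in those terms exists for gluing along arbitrary cliques.
\end{example}

The clique in Example~\ref{e.surface} is large. We do not know whether such a criterion exists for gluing along a single edge, where Theorem~\ref{t.edge} gives only a sufficient condition.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, \emph{The probabilistic method}. Third edition, Wiley, 2008.

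\bibitem{BFHVT} J. Biermann, C. A. Francisco, H. T. H\`a and A. Van Tuyl, Partial coloring, vertex decomposability, and sequentially Cohen-Macaulay simplicial complexes. \emph{J. Commut. Algebra} {\bf 7} (2015), 337--352. Cited from the corrected version, {\tt arXiv:1209.3008}.

\bibitem{BWW} A. Bj\"orner, M. Wachs and V. Welker, On sequentially Cohen-Macaulay complexes and posets. \emph{Israel J. Math.} {\bf 169} (2009), 295--316.

\bibitem{B} B. Bollob\'as, The chromatic number of random graphs. \emph{Combinatorica} {\bf 8} (1988), 49--55.

\bibitem{CN} D. Cook II and U. Nagel, Cohen-Macaulay graphs and face vectors of flag complexes. \emph{SIAM J. Discrete Math.} {\bf 26} (2012), 89--101.

\bibitem{C} W. H. Cunningham, Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods} {\bf 3} (1982), 214--228.

\bibitem{DE} A. Dochtermann and A. Engstr\"om, Algebraic properties of edge ideals via combinatorial topology. \emph{Electron. J. Combin.} {\bf 16} (2009), no. 2, Research Paper 2.

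\bibitem{D} A. Duval, Algebraic shifting and sequentially Cohen-Macaulay simplicial complexes. \emph{Electron. J. Combin.} {\bf 3} (1996), no. 1, Research Paper 21.

\bibitem{FH} C. A. Francisco and H. T. H\`a, Whiskers and sequentially Cohen-Macaulay graphs. \emph{J. Combin. Theory Ser. A} {\bf 115} (2008), 304--316.

\bibitem{FVT} C. A. Francisco and A. Van Tuyl, Sequentially Cohen-Macaulay edge ideals. \emph{Proc. Amer. Math. Soc.} {\bf 135} (2007), 2327--2337.

\bibitem{HY} N. Hajisharifi and S. Yassemi, Vertex decomposable graph. \emph{Publ. Inst. Math. (Beograd) (N.S.)} {\bf 99(113)} (2016), 203--209.

\bibitem{K} F. Khosh-Ahang Ghasr, Vertex decomposability, shellability and Cohen-Macaulayness of graphs upon graph operations. {\tt arXiv:2306.07354}.

\bibitem{LRR} E. Lax, G. Rinaldo and F. Romeo, Sequentially Cohen-Macaulay binomial edge ideals. {\tt arXiv:2405.08671}.

\bibitem{MKY} F. Mohammadi, D. Kiani and S. Yassemi, Shellable cactus graphs. \emph{Math. Scand.} {\bf 106} (2010), 161--167.

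\bibitem{MSY} A. Mousivand, S. A. Seyed Fakhari and S. Yassemi, A new construction for Cohen-Macaulay graphs. \emph{Comm. Algebra} {\bf 43} (2015), 5104--5112. {\tt arXiv:1310.2872}.

\bibitem{MT} Y. Muta and N. Terai, Algebraic study on rooted products of graphs and multi-clique corona graphs. {\tt arXiv:2511.22953}.

\bibitem{PS} H. J. Pr\"omel and A. Steger, Excluding induced subgraphs: quadrilaterals. \emph{Random Structures Algorithms} {\bf 2} (1991), 55--71.

\bibitem{St} R. P. Stanley, \emph{Combinatorics and commutative algebra}. Second edition, Birkh\"auser, Boston, 1996.

\bibitem{V} R. H. Villarreal, Cohen-Macaulay graphs. \emph{Manuscripta Math.} {\bf 66} (1990), 277--293.

\bibitem{Wa} M. Wachs, Obstructions to shellability. \emph{Discrete Comput. Geom.} {\bf 22} (1999), 95--103.

\bibitem{W} R. Woodroofe, Vertex decomposable graphs and obstructions to shellability. \emph{Proc. Amer. Math. Soc.} {\bf 137} (2009), 3235--3246.

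\end{thebibliography}
\end{document}
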